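# The free factor complex in rank at least three: failure of superstability and an algorithm for exact distances

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F=F_n$ be a free group of rank $n\ge 3$. We consider three structures, all in the language of graphs.

- $\mathcal{AF}_n$ has the nontrivial proper free factors of $F$ as vertices, with edges given by proper inclusion.
- $\mathcal{OF}_n$ is the corresponding graph on conjugacy classes of free factors.
- $\mathcal{FS}_n$ has the one-edge free splittings of $F$ as vertices. Two are adjacent if they have a common refinement.

**Previous results.** Disarlo, Koberda and de la Nuez González [DKN] proved that curve graphs of orientable surfaces of finite type are $\omega$-stable. Mohammadi Khangheshlaghi and Tent [MT] began the analogous study of free factor complexes. They proved that the rank-two graph $\mathcal{AF}_2$, whose edges join complementary factors, is $\omega$-stable and is the prime model of its theory. For $n\ge3$ the automorphism groups of the three graphs are known [BB, AS], but I know of no earlier stability-theoretic result about them.

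Even the distance formulas $d(x,y)\le k$ were not known to be decidable. Ascari [As] gave algorithms in $\mathcal{OF}_n$ for $k\le3$, and for $k=4$ when one endpoint has rank $n-1$. He recorded the general case as open.

**New results.** The analogy with curve graphs fails in every rank above two.

**Theorem A.** *For $n\ge3$, none of $\mathcal{AF}_n$, $\mathcal{OF}_n$, $\mathcal{FS}_n$ is superstable. The theory of each has $2^\kappa$ models of every infinite cardinality $\kappa$. In particular, none is $\omega$-stable, and none is interpretable in a curve graph.*

The other half of the rank-two theorem does extend.

**Theorem B.** *For $n\ge3$, each of these graphs is the prime model of its theory. Every $\operatorname{Aut}(F_n)$-orbit of finite tuples of vertices is definable without parameters.*

Let $\mathbb F_m$ be the group $F_m$ with an $m$-ary predicate for its ordered bases. Write $M\preceq N$ if $M$ is interpretable in $N$ with finitely many parameters.

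**Theorem C.** *For $n\ge3$,*
$$\mathbb F_{n-1}\preceq\mathcal{AF}_n\preceq\mathcal{OF}_{n+1},\qquad \mathcal{AF}_n\preceq\mathbb F_n,\qquad \mathcal{OF}_n\preceq\mathbb F_n .$$

**Theorem D.** *For $n\ge 3$, there is an algorithm that computes the exact distance between any two vertices of $\mathcal{OF}_n$.*

I do not decide whether these graphs are stable, or whether their full theories are decidable. By Theorem C, stability of all free factor complexes is equivalent to stability of all the $\mathbb F_m$. Stability of $\mathcal{AF}_3$ alone would imply Sela's theorem [Se] that $F_2$ is stable.

Sections 3–5 prove Theorems B, C and A. Sections 6–7 prove Theorem D and are independent of Sections 3–5.

## 2. Conventions and quoted results

A *free splitting* is an action on a simplicial tree, without inversions, with trivial edge stabilizers and no global fixed point. We pass to the minimal subtree when convenient. A subgroup is *elliptic* if it fixes a point. A set of elements is *separable* if they are all elliptic in one free splitting. Translation length is written $\|g\|$.

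Suppose a tree is covered by subtrees, no two of which share an edge. The bipartite incidence graph between these subtrees and the vertices is again a tree, called the *incidence tree* (compare [Gu]).

We use the following results.

**(F1)** Free factors are malnormal, hence closed under roots. If $B$ is a free factor and $D$ a subgroup, then $B\cap D$ is a free factor of $D$. Nested free factors of equal rank coincide.

Call factors of rank $1$ *points* and factors of rank $n-1$ *hyperplanes*. If $F=H*\langle t\rangle$, let $S_H$ be the tree of the HNN splitting with vertex group $H$, and let $o$ be the vertex fixed by $H$. Then
$$F=H*\langle u\rangle\iff u\in Ht^{\pm1}H\iff d(o,uo)=1 .$$
In this case $H$ and $\langle u\rangle$ are called *antipodal*, as are their conjugacy classes.

**(F2)** (Whitehead; see [St].) The Whitehead graph $\mathrm{Wh}$ of a set of cyclically reduced words has the letters and their inverses as vertices. It has an edge $\{x^{-1},y\}$ for each cyclic occurrence of $xy$. For a separable set, this graph is disconnected or has a cut vertex.

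Suppose $U$ is a set of vertices not containing $y^{\pm1}$, that some edge of $\mathrm{Wh}(u)$ leaves $U$, and that all such edges end at $y$. Then a Whitehead automorphism with multiplier $y$ shortens $u$.

**(F3)** (Nielsen; see also [CMZ].) Every automorphism of $F(a,b)$ sends $c=aba^{-1}b^{-1}$ to a conjugate of $c^{\pm1}$. It is inner if it acts trivially on homology. A cyclically reduced primitive word in $F(a,b)$ does not contain both $a$ and $a^{-1}$.

**(F4)** The automorphism group of $\mathcal{AF}_n$ is $\operatorname{Aut}(F)$. Those of $\mathcal{OF}_n$ and $\mathcal{FS}_n$ are $\operatorname{Out}(F)$ [BB, AS]. In $\mathcal{AF}_n$, a point $x$ is antipodal to a hyperplane $H$ if and only if every neighbour of $H$ is at distance $2$ from $x$ [BB, Theorem 4.5].

**(F5)** Any $k$ pairwise adjacent vertices of $\mathcal{FS}_n$ have a common refinement with $k$ edge orbits [SS; AS, Lemma 3].

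**(F6)** (Bounded cancellation [BFH, Lemma 3.1].) Let a finitely generated free group $G$ act minimally on simplicial trees $S$ and $S'$, freely on $S$ and with trivial edge stabilizers on $S'$. If $f:S\to S'$ is equivariant and $L$-Lipschitz, then $f([x,y])$ lies within $L\cdot\operatorname{vol}(S/G)$ of $[f(x),f(y)]$.

**(F7)** Let $G$ be a nonabelian free group with finite basis $\mathcal B$, and let $W_i$ be free splittings of $G$. Suppose $\delta_i=\min_x\max_{s\in\mathcal B}d_{W_i}(x,sx)$ tends to infinity. Then a subsequence of $W_i/\delta_i$ converges to an action on an $\mathbb R$-tree with trivial or cyclic arc stabilizers and no global fixed point [CM, Pa].

Given finitely many finitely generated subgroups that are elliptic in such an $\mathbb R$-tree, $G$ has a nontrivial one-edge splitting over a trivial or cyclic group in which they are all elliptic (Rips theory in relative form [BF, Gu]).

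## 3. Orbits are definable

In this section, "definable" means definable without parameters. The first two lemmas follow the rank and antipode arguments of [BB].

**Lemma 3.1.** *Inclusion, and hence the set of vertices of each rank, is definable in $\mathcal{AF}_n$ and $\mathcal{OF}_n$.*

*Proof.* We claim that $x$ is a hyperplane if and only if both of the following hold:

1. some two neighbours of $x$ are not joined by a path of length at most $2$ in the link of $x$;
2. some vertex $y$ is at distance exactly $2$ from every neighbour of $x$.

For $x=\langle a_1,\dots,a_{n-1}\rangle$, the factors $\langle a_1\rangle$ and $\langle a_2,\dots,a_{n-1}\rangle$ witness (1), and $y=\langle a_n\rangle$ witnesses (2). A vertex of intermediate rank fails (1), because its link is a join.

We show that $x=\langle a_1\rangle$ fails (2). A witness $y$ is neither equal nor adjacent to $x$. So $y$ contains no nontrivial power of $a_1$, and in the case of $\mathcal{OF}_n$ no conjugate of one.

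Let $\Delta$ be the based Stallings graph of $y$, and let $p$ exceed its number of vertices. By malnormality, $\Delta$ has at most one cycle labelled by a power of $a_1$, and that cycle is a single loop. Every path labelled $a_1^p$ runs in this loop. Since $y$ is proper, we may renumber so that $a_2$ does not label a loop at the same vertex. Then $w=a_1^pa_2a_1^p$ labels no path in $\Delta$. Put
$$L=\langle a_1,\ a_2wa_3,\ a_3wa_4,\ \dots,\ a_{n-1}wa_n\rangle .$$
Adding $a_2$ gives a basis of $F$, so $L$ is a hyperplane containing $x$. The wedge of the displayed loops is folded, so every reduced loop in it is a power of $a_1$ or contains $w^{\pm1}$. Thus $L$ and $y$ have no common lower bound. As $L$ is maximal, $d(L,y)>2$. This proves the claim.

Finally, for adjacent $x,y$ we have $x<y$ if and only if every hyperplane within distance $1$ of $y$ is within distance $1$ of $x$. Indeed, if $y<x$, some hyperplane above $y$ fails to contain $x$ even in homology. ∎

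**Lemma 3.2.** *Antipodality is definable in both complexes.*

*Proof.* For $\mathcal{AF}_n$ use (F4). For $\mathcal{OF}_n$ we give a direct Whitehead-graph argument, in the style of [BW]. We claim that a point $[u]\not\le[H]$ is antipodal to $[H]$ if and only if it has a common upper bound with every point below $[H]$. The forward implication is clear.

Suppose $[u]$ is not antipodal to $[H]$. Among bases $a_1,\dots,a_{n-1},t$ with $H=\langle a_1,\dots,a_{n-1}\rangle$, choose one minimizing the cyclic length of $u$. The cyclic word $u$ involves $t$ and, say, $a_1$. Put
$$p=a_1(a_2^2\cdots a_{n-1}^2)^2a_2 ,$$
a primitive element of $H$. Let $\mathcal A=\{a_i^{\pm1}\}$. Ignoring multiplicities, $\mathrm{Wh}(p)$ on $\mathcal A$ is a cycle through the $a_i^{\pm1}$ with $i\ge2$ (an edge if $n=3$), with leaves $a_1^{\pm1}$ attached at distinct vertices.

In $\mathrm{Wh}(u)$, the vertices $t$ and $t^{-1}$ have equal valence. Hence they have the same positive number of edges to $\mathcal A$. So $W=\mathrm{Wh}(u,p)$ is connected, and neither of $t^{\pm1}$ is a cut vertex.

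Suppose $y\in\mathcal A$ is a cut vertex, and let $U$ be a component of $W-y$ not containing $y^{-1}$. Whitehead automorphisms with multiplier in $\mathcal A$ preserve $H$. By minimality and (F2), no edge of $\mathrm{Wh}(u)$ leaves $U$. Therefore $U$ meets $\mathcal A$, and the shape of $\mathrm{Wh}(p)$ forces $U\cap\mathcal A=\{a_1^\epsilon\}$ for one sign $\epsilon$. Now (F2), applied to $U\setminus\{a_1^\epsilon\}$ with multiplier $a_1^\epsilon$, shortens $u$. This is a contradiction.

So $\{u,p\}$ is not separable, and $[u],[p]$ have no common upper bound. ∎

For a basis $a_1,\dots,a_n$, put $H_i=\langle a_j:j\ne i\rangle$. A *frame* is:

- in $\mathcal{AF}_n$, a tuple $(\langle a_1\rangle,\dots,\langle a_n\rangle)$ arising from a basis;
- in $\mathcal{OF}_n$, a tuple $([H_1],\dots,[H_n])$ arising from a basis;
- in $\mathcal{FS}_n$, an ordered clique of size $3n-3$, that is, a trivalent marked graph with ordered edges.

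Frames form finitely many orbits and have finite stabilizers.

**Lemma 3.3.** *In each graph, the set of frames is definable, and every vertex is algebraic over any frame.*

*Proof for $\mathcal{AF}_n$.* Points $x_1,\dots,x_n$ form a frame if and only if, for each $k\ge2$, some hyperplane contains $x_1,\dots,x_{k-1}$ and is antipodal to $x_k$. Indeed, this condition shows inductively that $\langle x_1,\dots,x_k\rangle$ is a free factor of rank $k$.

Factors spanned by subsets of the basis are least upper bounds of entries of the frame, so they are definable over it. By (F1), only finitely many points below $\langle a_1,a_2\rangle$ are antipodal to both $H_1$ and $H_2$. One of them is $\langle a_1a_2\rangle$. So a Nielsen move produces a frame algebraic over the old one. Nielsen moves connect all bases, and the assertion follows.

*Proof for $\mathcal{OF}_n$.* We first claim that hyperplanes $[A],[D]$ are distinct entries of a frame if and only if:

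> $(*)$ there is $[B]$ of rank $n-2$ below both, such that every point below $[A]$ that is antipodal to some hyperplane above $[B]$ is antipodal to $[D]$.

Suppose $F=B*\langle b_0\rangle*\langle u\rangle$, with $A=B*\langle b_0\rangle$ and $D=B*\langle u\rangle$. Let $b\in A$, with $[b]$ antipodal to some $[H]\ge[B]$. In the action of $A$ on $S_H$, the group $B$ is elliptic and $\|b\|=1$. Hence $A=A_0*\langle b\rangle$, where $A_0$ contains a conjugate of $B$. By rank, $A_0$ equals that conjugate. So $b$ is conjugate into $Bb_0^{\pm1}B$, and $(*)$ holds.

Conversely, assume $(*)$ and choose representatives with $B\le A\cap D$. Write $A=B*\langle b\rangle$ and pick $1\ne a\in B$. Both $b$ and $ab$ are antipodal to a hyperplane containing $B$, so both have translation length $1$ in $S_D$. The element $a$ fixes only the vertex $o$ stabilized by $D$. If $o$ were off the axis of $b$, we would have $\|ab\|\ge3$. Thus $d(o,bo)=1$ and $F=D*\langle b\rangle$. This proves the claim.

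Now a tuple $([H_i])_{i\le n}$ of hyperplanes is a frame if and only if its entries pairwise satisfy $(*)$ and, for each $i$, some point is antipodal to $[H_i]$ and lies below all the other entries. To see sufficiency, take the common refinement of the $S_{H_i}$ given by (F5). The points show that its $n$ edges define independent classes in $H^1(F)$. So its quotient graph is a rose with $n$ petals, and the vertex group is trivial.

The class of $\langle a_i:i\in I\rangle$ is the greatest lower bound of the $[H_j]$ with $j\notin I$, as one sees from core graphs. The move $a_1\mapsto a_1a_2$ changes only $H_2$, replacing it by $H_2'=\langle a_1a_2,a_3,\dots,a_n\rangle$. This hyperplane lies in a frame with each $H_i$, including $H_2$. By (F5), every hyperplane with this property comes from a one-edge refinement of the rose, and there are finitely many such refinements. Conclude as before.

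*Proof for $\mathcal{FS}_n$.* Frames are visibly definable. A marked graph has finitely many refinements, so by (F5) their edges are algebraic over its edges. Any two marked graphs are connected by refinements and forest collapses, because the spine of Outer space is connected [CV]. Every vertex of $\mathcal{FS}_n$ occurs in some marked graph. ∎

**Proof of Theorem B.** Let $M$ be one of the graphs. Only finitely many types are realized in its definable set of frames, so each of these types is isolated. Every tuple is algebraic over a frame, so its type is isolated too.

Thus $M$ is countable and atomic, hence prime and homogeneous [TZ, Chapter 4]. Its automorphism orbits are therefore exactly the solution sets of isolating formulas. Now apply (F4). ∎

Let $G=\operatorname{Aut}(M)$. Extend a frame to a finite tuple $f$ with trivial stabilizer, and identify $G$ with the orbit $Gf$. This is analogous to the augmented Cayley graphs of [DKN]. Theorem B gives the following.

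**Corollary 3.4.** *The set $G$ is definable, and for each fixed vertex $v$ the map $\sigma\mapsto\sigma v$ is definable. Every vertex is definable over $f$.*

We do not claim that multiplication in $G$ is definable.

## 4. Proof of Theorem C

From now on parameters are allowed. Write $F=A*\langle t\rangle$, with $A=\langle a_1,\dots,a_{n-1}\rangle$.

**$\mathbb F_{n-1}\preceq\mathcal{AF}_n$.** As in von Staudt's coordinatization of projective space, we recover the group by composing maps between two hyperplanes.

Consider the automorphisms that fix the vertex $tAt^{-1}$ and all the vertices $\langle a_i\rangle$ and $\langle a_ia_j\rangle$, $i\ne j$. They form a definable set by Corollary 3.4. Each is the identity on $A$, and by malnormality sends $t$ into $tA$. So they are exactly the automorphisms $\sigma_g:t\mapsto tg$, for $g\in A$. We let $\sigma_g$ represent $g$.

For a point $P\le A$, put $\Phi_g(P)=(tg)P(tg)^{-1}$. Then $\Phi_g(P)=P'$ if and only if some $\tau\in\operatorname{Aut}(F)$ satisfies
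$$\tau A=A,\quad \tau(tAt^{-1})=tAt^{-1},\quad \tau\langle t\rangle=\sigma_g\langle t\rangle,\quad \tau\langle a_1\rangle=P,\quad \tau\langle ta_1t^{-1}\rangle=P' .$$
Indeed, the first three conditions say exactly that $\tau A=A$ and $\tau(t)=tg$. Hence the map
$$(g,P)\longmapsto\Phi_1^{-1}\Phi_g(P)=gPg^{-1}$$
is definable. Since $A$ has rank at least $2$, this action is faithful. Multiplication in $A$ is therefore definable, as composition of permutations.

Finally, $(g_1,\dots,g_{n-1})$ is a basis of $A$ if and only if some $\tau$ fixes the vertices $A$, $tAt^{-1}$ and $\langle t\rangle$, and satisfies $\tau\langle ta_i\rangle=\sigma_{g_i}\langle t\rangle$ for all $i$.

**$\mathcal{AF}_{n-1}\preceq\mathcal{OF}_n$ for $n\ge4$.** The stabilizer $K$ of $[A]$ and $[\langle t\rangle]$ is definable. By (F1), each of its elements has a representative that preserves $A$ and sends $t$ to $t^{\pm1}$. So
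$$\{[B*\langle t\rangle]:B\text{ a nontrivial proper free factor of }A\}$$
is a finite union of $K$-orbits, and hence is definable.

If $g(B*\langle t\rangle)g^{-1}\le B'*\langle t\rangle$, then malnormality, applied to $t$, gives $g\in B'*\langle t\rangle$. Hence $B\le B'$. The induced subgraph on this set is therefore $\mathcal{AF}_{n-1}$.

**$\mathcal{AF}_n,\mathcal{OF}_n\preceq\mathbb F_n$.** Let $(\bar b,t)$ be any basis and put $H=\langle\bar b\rangle$. Then $w\in H$ if and only if both $(\bar b,wt)$ and $(\bar b,wt^{-1})$ are bases. By (F1), this condition says that $w^{-1}o$ is adjacent to both $to$ and $t^{-1}o$ in $S_H$, that is, $w^{-1}o=o$.

Intersecting such hyperplanes defines membership in $\langle b_1,\dots,b_k\rangle$, uniformly in the basis. Inclusion and conjugacy of free factors are then definable. ∎

## 5. Proof of Theorem A

In this section $A=F(a,b)$, and $Q$ is the set of its primitive elements. Let $\mathcal H$ be the group of permutations $v\mapsto x\theta(v)$ of $A$, where $x\in A$ and $\theta$ is an automorphism or anti-automorphism.

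Let $\mathcal N$ be the structure with sorts $A$ and $\mathcal H$ and, for each $v\in A$, the function $\kappa\mapsto\kappa(v)$. There is no symbol for either group law.

**Lemma 5.1.** *Each of the three graphs interprets $\mathcal N$.*

*Proof.* By Section 4, $\mathcal{AF}_n$ interprets $\mathbb F_{n-1}$. In that structure a rank-two free factor and its bases are definable. Code $\kappa$ by $x$, $\theta(a)$, $\theta(b)$ and a sign recording whether $\theta$ reverses products.

For the other two graphs write $F=A*\langle t\rangle*C$, where $C$ may be trivial.

- In $\mathcal{OF}_n$, let $K$ be the stabilizer of $[A]$ and, if $C\ne1$, of $[A*\langle t\rangle]$. For $w\in A$ put $s_w=[\langle tw\rangle]$.
- In $\mathcal{FS}_n$, let $K$ be the stabilizer of $S_{A*C}$ and, if $C\ne1$, of the splitting $(A*\langle t\rangle)*C$. Let $s_w$ be the splitting $(A*C)*\langle tw\rangle$.

In the second case $K$ cannot exchange $A*\langle t\rangle$ and $C$, since only $C$ is elliptic in $S_{A*C}$. By malnormality, in both cases each element of $K$ has a representative $\sigma$ preserving $A$ and $A*\langle t\rangle$. In the second case it can be chosen to preserve $C$ as well.

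Thus $\sigma(t)=gt^{\pm1}h$ with $g,h\in A$. All choices of $g$, $h$, the sign and $\sigma|_A$ occur. The vertices $s_w$ are distinct. According to the sign, $\sigma$ sends $s_w$ to
$$s_{h\sigma(w)g}\qquad\text{or}\qquad s_{g^{-1}\sigma(w)^{-1}h^{-1}} .$$
So $K$ acts on the definable set $Ks_1=\{s_w:w\in A\}$ with image exactly $\mathcal H$. An element of $\mathcal H$ is determined by its values at $1,a,b,ab$. Hence $\mathcal H$ is a definable quotient of $K$. The evaluation maps are definable by Corollary 3.4. ∎

Write $L_q(v)=qv$ and $R_q(v)=vq$, and put $\Sigma=\{L_q,R_q:q\in Q\}$. This set is invariant under conjugation in $\mathcal H$. The main point is that finitely many evaluations recognize it.

**Lemma 5.2.** *There is a finite set $V\subset A$ such that $\kappa\in\mathcal H$ lies in $\Sigma$ if and only if $v^{-1}\kappa(v)\in Q$ for all $v\in V$.*

*Proof.* The condition is necessary for any $V$. Put $c=aba^{-1}b^{-1}$, and for $0\le i\le4$ put $h_i=a^ib^{i^2}$ and $d_i=h_ich_i^{-1}$. Let
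$$V=\{d_i^N:0\le i\le4,\ 0\le N\le6\}\cup\{a^ib^j:0\le i,j\le2\}.$$
Suppose $\kappa(v)=x\theta(v)$ satisfies the condition.

Fix $d=d_i$, and let $L$ and $L'$ be the axes of $d$ and $d'=\theta(d)$ in the Cayley tree. By (F3), both are translates of the axis of $c$. Distinct translates of that axis share at most one edge, because the eight cyclic two-letter subwords of $c^{\pm1}$ are distinct.

*Claim: $L'=L$ or $xL'=L$.* Suppose not, and put $g=d^{-N}xd'^N$. In the sequence of lines
$$\dots,\ g^{-1}L,\ L',\ L,\ gL',\ gL,\ \dots$$
consecutive lines are distinct. The neighbours of $L$ in this sequence are $L'$ and $d^{-N}xL'$. Their projections to $L$ have diameter at most $1$, and the second projection moves by $4$ when $N$ increases by $1$. So these projections are at distance less than $4$ for at most three values of $N$. The same holds for the projections to $L'$ of its neighbours $d'^{-N}x^{-1}L$ and $L$.

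Choose $N\le6$ outside these at most six values. Each line of the sequence then contains a segment of length $4$ that separates its two neighbours. The half-trees beyond successive segments are strictly nested, and $g$ shifts them. Hence the segments lie on the axis of $g$. The cyclically reduced form of $g$ therefore contains both $a$ and $a^{-1}$. But $g=d^{-N}\kappa(d^N)$ is primitive, which contradicts (F3). The claim follows.

Thus each $\langle d_i\rangle$ is preserved by $\theta$ or by $\theta'=x\theta(\cdot)x^{-1}$. One of these two maps preserves three of the subgroups. Composing it with $v\mapsto v^{-1}$ if necessary, we obtain an automorphism $\psi$ preserving the same three.

Write $\psi(c)=yc^{\pm1}y^{-1}$. For the three indices we have $\psi(h_i)y\in h_i\langle c\rangle$. The corresponding points $(i,i^2)\in\mathbb Z^2$ are not collinear, so $\psi$ acts trivially on homology and is inner. Its conjugator normalizes two distinct conjugates of $\langle c\rangle$, so $\psi$ is the identity.

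It follows that $\kappa$ is one of the maps $v\mapsto xv$, $vx$, $xv^{-1}$, $v^{-1}x$. In the last two cases, $v^{-1}\kappa(v)$ has homology class $[x]-2[v]$. This class is divisible by $3$ for some $v\in V$, which is impossible for a primitive element. Finally, taking $v=1$ gives $x\in Q$. ∎

**Lemma 5.3.** *The set $Q$, and the relation "$p,q\in Q$ and $r\in\{qpq^{-1},q^{-1}pq\}$", are definable in $\mathcal N$.*

*Proof.* Write $w\sim w'$ if $w^{-1}w'\in Q$. This holds exactly when $(w,w')=(\kappa(1),\kappa(a))$ for some $\kappa\in\mathcal H$. So $\sim$ is definable and $\mathcal H$-invariant, and $Q$ is definable.

By Lemma 5.2, the formula $\bigwedge_{v\in V}\kappa(v)\sim\kappa'(v)$ says that $\kappa^{-1}\kappa'\in\Sigma$. Equivalently, it says that $\kappa'\in\Sigma\kappa$. Now consider the formula asserting that there are $\kappa$, $\kappa'\in\Sigma\kappa$ and $\kappa''\in\Sigma\kappa'$ with
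$$\kappa(1)=\kappa''(1)=1,\quad\kappa'(1)=q,\quad\kappa''\ne\kappa,\quad\kappa(a)=p,\quad\kappa''(a)=r .$$
The first step must be $L_q$ or $R_q$. The second must be multiplication by $q^{-1}$ on the other side. So this formula defines the required relation. ∎

**Proof of Theorem A.** For $p\in Q$ and $Z=Z^{-1}\subseteq Q$, put
$$J_p(Z)=\{qp^{\pm1}q^{-1}:q\in Z\}.$$
By Lemma 5.3 this operation preserves definability, uniformly in the parameters $p^{\pm1}$. For $k\in\mathbb N$ put $p_k=a^{3k}ba^{-3k}$.

Suppose $q$ is conjugate to $a^{\pm1}$. The element $qp_k^{\pm1}q^{-1}$ determines the coset $qa^{3k}\langle b\rangle$. It therefore determines $qa^{3k}$, the unique element of that coset with $b$-exponent sum zero. The $a$-exponent sum $3k\pm1$ then determines $k$, and hence $q$. Similarly, if $q$ is conjugate to $b^{\pm1}$, then $qa^{\pm1}q^{-1}$ determines $q$.

Define
$$\Psi_k=J_a\circ J_{p_k},\qquad Z_\varnothing=J_a(Q),\qquad Z_{k_1\dots k_m}=\Psi_{k_1}\cdots\Psi_{k_m}(Z_\varnothing).$$
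We have $\Psi_k(Z_\varnothing)\subseteq Z_\varnothing$. For symmetric sets $Z,Z'\subseteq Z_\varnothing$, the previous paragraph shows that $\Psi_k(Z)$ and $\Psi_l(Z')$ are disjoint whenever $k\ne l$ or $Z\cap Z'=\varnothing$.

Consequently, for every finite sequence $s$, the sets $Z_{sk}$ with $k\in\mathbb N$ are pairwise disjoint nonempty subsets of $Z_s$. At each level of this tree, the sets are instances of a single formula.

By compactness, for every infinite cardinal $\lambda$ there is such a tree with $\lambda$-fold branching in an elementary extension. Its branches give $\lambda^{\aleph_0}$ types over $\lambda$ parameters. So $\mathcal N$ is not superstable, and by Lemma 5.1 neither is any of the three graphs. Shelah's theorem [Sh, Chapter VIII] says that a countable unsuperstable theory has $2^\kappa$ models of each uncountable cardinality $\kappa$.

In each graph, all parameters of the original tree are definable over the finite tuple $f$ of Corollary 3.4. So there are $2^{\aleph_0}$ types over the empty set, and hence $2^{\aleph_0}$ countable models. The assertion about curve graphs follows from [DKN], since $\omega$-stability passes to interpretable structures. ∎

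## 6. The distance algorithm

Short paths in $\mathcal{OF}_n$ can be found by enumeration. The difficulty is to certify that none exists. We define finite approximations to a path and show that approximations of all sizes yield an actual path. The passage to limit laminations is in the spirit of the Kobayashi–Luo argument for curve graphs.

Fix a basis of $F$, with rose $R$ and Cayley tree $T$. A *labelled graph* is a finite graph mapped to $R$, with edges sent to edges. Its volume $|\Gamma|$ is its number of edges. A path is *legal* if its label is reduced.

A *lamination* is a closed $F$-invariant set of unoriented lines in $T$, called its *leaves*. Equivalently, it is a closed set of bi-infinite reduced words that is invariant under shift and inversion. Every nonempty lamination contains a minimal nonempty one. In a minimal lamination, each finite subword occurs, up to inversion, with bounded gaps in every leaf.

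Let $\Lambda(\Gamma)$ be the lamination of all reduced bi-infinite words readable in $\Gamma$. We say that $\Gamma$ *carries* its subsets. For a nontrivial finitely generated $D\le F$, let $T_D\subseteq T$ be its minimal subtree, and put $\Lambda(D)=\Lambda(T_D/D)$. Laminations of the form $\Lambda(z)=\Lambda(\langle z\rangle)$ are *periodic*.

**Definition.** A *track* is a labelled graph $\Gamma$ such that $\Gamma\to R$ is a homotopy equivalence and every vertex has at least two different outgoing labels. A lamination is *thin* if it is carried by tracks of arbitrarily large volume.

The *arcs* of a track are the paths between consecutive vertices of valence at least $3$. There are at most $3n-3$ arcs, and each is legal. All valences are at most $2n$. We write $f:\widetilde\Gamma\to T$ for the equivariant lift of $\Gamma\to R$.

**Lemma 6.1.**

1. *A track $\Gamma$ with $|\Gamma|>n$ folds to a track $\Gamma'$ of volume $|\Gamma|-1$ with $\Lambda(\Gamma)\subseteq\Lambda(\Gamma')$.*
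2. *Two legal segments of $\widetilde\Gamma$ with the same image in $T$ agree except within $|\Gamma|$ of their ends. In particular, each leaf of $\Lambda(\Gamma)$ has a unique legal lift.*
3. *For any free splitting of $F$, the union of the $\Lambda(B)$ over its nontrivial vertex groups $B$ is thin.*

*Proof.* (1) The only immersed track is $R$, so a fold is available. Folding preserves the homotopy equivalence, the outgoing labels and legal paths.

(2) Let the segments be $[x,y]$ and $[x',y']$, with $f(x)=f(x')$ and $f(y)=f(y')$. Let $e$ be an edge of $[x,y]$ at distance at least $|\Gamma|$ from both ends. By (F6), $e$ lies on neither $[x,x']$ nor $[y,y']$. Hence it lies on $[x',y']$.

(3) We may collapse to a one-edge splitting. For an HNN splitting $F=B*\langle u\rangle$, conjugate so that the core graph of $B$ contains the basepoint. Attach a loop labelled by the reduced word $ub^k$, where $1\ne b\in B$.

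For $F=B_1*B_2$, suppose the based core graphs represent $g_i^{-1}B_ig_i$. Join them by a path labelled by the reduced word $g_1^{-1}b^kg_2$, where $1\ne b\in B_1$. In both cases we obtain tracks, and their volume tends to infinity with $k$. ∎

Given a minimal lamination $\Lambda$ and a leaf $\ell_*$, there is a smallest free factor $A$, possibly $F$, with $\ell_*\subseteq T_A$. This is because a line in $T_B\cap T_{B'}$ lies in $T_{B\cap B'}$. We call $A$ the *support* of $\Lambda$. By minimality $\Lambda\subseteq\Lambda(A)$. Any free factor $B$ with $\Lambda\subseteq\Lambda(B)$ contains a conjugate of $A$.

**Proposition 6.2 (closing up).** *Let $\Lambda$ be minimal and not periodic, with support $A$. Let $X_1,\dots,X_s$ be possibly empty laminations disjoint from $\Lambda$, with each $\Lambda\cup X_k$ thin. Then there is $1\ne z\in A$ such that each $\Lambda(z)\cup X_k$ is thin.*

This is proved in Section 7. It yields a statement more general than Theorem D.

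**Theorem 6.3.** *The following problem is decidable. The input consists of subgroups $D_1,\dots,D_m\le F$, each infinite cyclic or a nontrivial free factor (possibly $F$), and sets $I_1,\dots,I_s\subseteq\{1,\dots,m\}$. The question is whether there are $1\ne z_j\in D_j$ such that each set $\{z_j:j\in I_k\}$ is separable.*

*Proof.* For $N\ge n$, an *$N$-approximation* is a list of tracks $\Gamma_1,\dots,\Gamma_s$ of volume $N$ such that
$$\Lambda(D_j)\cap\bigcap_{k:\,j\in I_k}\Lambda(\Gamma_k)\ne\varnothing\qquad\text{for every }j .$$
The existence of an $N$-approximation is decidable. There are finitely many tracks of volume $N$, and they are recognized by folding. Each displayed condition asks for a cycle with cyclically reduced label in a finite product graph.

By Lemma 6.1(1) and (3), a solution gives an $N$-approximation for every $N$. We prove the converse.

Suppose approximations exist for all $N$. By Lemma 6.1(1) and König's lemma, we may choose them so that $\Gamma_k^{N+1}$ folds to $\Gamma_k^N$. The displayed intersections then form decreasing sequences of nonempty compact sets of words. So there are minimal laminations $\Lambda_j\subseteq\Lambda(D_j)$ such that each $\bigcup_{j\in I_k}\Lambda_j$ is thin.

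Suppose one of them, $\Lambda$, is not periodic. Every $D_j$ with $\Lambda_j=\Lambda$ is then a free factor, so it contains a conjugate of the support of $\Lambda$. For each $I_k$ in which $\Lambda$ occurs, let $X_k$ be the union of the $\Lambda_j\ne\Lambda$ with $j\in I_k$. Distinct minimal laminations are disjoint. So Proposition 6.2 lets us replace all occurrences of $\Lambda$ by one periodic lamination, preserving all the conditions.

After finitely many replacements we have $\Lambda_j=\Lambda(z_j)$ for all $j$. Passing to powers and conjugates, we may take $z_j\in D_j$. Take a track carrying $\bigcup_{j\in I_k}\Lambda(z_j)$, of volume greater than $\sum_j\|z_j\|$. By uniqueness of lifts, each $z_j$ with $j\in I_k$ is represented in it by a loop of length $\|z_j\|$. These loops miss some edge, and that edge gives the required free splitting.

The algorithm now searches in parallel for a solution, together with witnessing splittings, and for an $N$ that has no approximation. Exactly one search succeeds. ∎

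**Proof of Theorem D.** The graph is connected, and distance at most $3$ is decidable [As]. So it suffices to decide whether $d([P],[P'])\le k$, for $k\ge4$ and $[P]\ne[P']$.

For a factor $P$ with basis $x_1,\dots,x_r$, put $g_P=x_1^2\cdots x_r^2$. By (F1) and (F2), a free factor containing $g_P$ contains $P$.

Choose $e\in\{0,1\}$, allowing $e=0$ only if $\operatorname{rank}P\le n-2$. Put $D=P$ if $e=1$, and $D=\langle g_P\rangle$ if $e=0$. Choose $e'$ and $D'$ for $P'$ in the same way, and put $m=\lfloor(k-e-e')/2\rfloor$. We claim that $d([P],[P'])\le k$ if and only if, for some such choice, there are nontrivial elements
$$z_0\in D,\qquad z_1,\dots,z_{m-1}\in F,\qquad z_m\in D'$$
whose consecutive pairs are separable. Theorem 6.3 then finishes the proof.

Inclusions alternate in direction along a geodesic. Let $P_0,\dots,P_{m'}$ be its local minima, and set $e$ or $e'$ equal to $0$ exactly when the corresponding endpoint is one of them. The geodesic has length $2m'+e+e'$. Suitable conjugates of the $g_{P_j}$, with repetitions if $m'<m$, form the required sequence.

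Conversely, suppose the $z_j$ are given. At an endpoint with $e=0$ or $e'=0$, let $P_j$ be $P$ or $P'$ respectively. At every other index, let $P_j$ be a point in the smallest free factor containing $z_j$. Then $P_j$ is elliptic in every free splitting in which $z_j$ is.

In each consecutive pair $P_j,P_{j+1}$, one factor is a point and the other has rank at most $n-2$. Here we use that $m\ge2$ when $e=e'=0$. Take a one-edge free splitting in which both are elliptic. Either they are conjugate into the same vertex group, or they have conjugates whose free product is a free factor of rank at most $n-1$. In both cases $d([P_j],[P_{j+1}])\le2$. Hence $d([P],[P'])\le2m+e+e'\le k$. ∎

## 7. Proof of Proposition 6.2

Fix $\Lambda$, the leaf $\ell_*$ and the support $A$. Since $\Lambda$ is not periodic, $A$ is nonabelian. By malnormality, distinct translates of $T_A$ have intersections of uniformly bounded diameter.

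Call $g\in F$ *singular* if there is an $m$ with the following property: for every $r$, there are leaves $\ell_0,\dots,\ell_m=g\ell_0$ of $\Lambda$ such that consecutive leaves overlap in length at least $r$. This notion is invariant under conjugation and depends only on $\Lambda$. It will let us compare the tracks belonging to different $X_k$.

**Lemma 7.1.** *Let $X$ be a lamination disjoint from $\Lambda$, with $\Lambda\cup X$ thin. Then either $\Lambda(A)\cup X$ is thin, or there is a finite family $\mathcal E$ of finitely generated subgroups of $A$ such that:*

- *(a) all elements of the groups in $\mathcal E$ are singular, and $\mathcal E$ is elliptic in some free splitting of $A$;*
- *(b) if $1\ne z\in A$ and $\mathcal E$ are elliptic in a common free splitting of $A$, then $\Lambda(z)\cup X$ is thin;*
- *(c) $A$ acts on an $\mathbb R$-tree as in (F7), in which every singular element of $A$ is elliptic.*

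*Proof.* **Step 1: active arcs.** Take tracks $\Gamma_i$ carrying $\Lambda\cup X$, with $|\Gamma_i|\to\infty$. Pass to a subsequence in which the arcs divide into *long* ones, whose lengths tend to infinity, and *short* ones, of bounded length. We may assume that the short arcs and branch vertices form a fixed labelled graph $C$.

Suppose $C$ carries $\Lambda$. Fold inside $C$ until its image is immersed, which takes at most $|C|$ folds. Some component of the image carries $\Lambda$. Its fundamental group is a free factor, so it carries $\Lambda(A)$. Thus $\Lambda(A)\cup X$ is thin.

Assume from now on that $C$ does not carry $\Lambda$. By compactness and minimality, subwords of $\Lambda$ readable in $C$ have length at most some constant $K$.

Call a long arc of $\Gamma_i$ or $\widetilde\Gamma_i$ *active* if a lifted leaf of $\Lambda$ crosses it. Each lifted leaf of $\Lambda$ is a concatenation of active arcs and *gaps* of length at most $K$, possibly of length zero. By minimality and Lemma 6.1(2), each such leaf crosses every orbit of active arcs infinitely often.

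The disjoint laminations $\Lambda$ and $X$ have no long common subwords. So, after discarding finitely many $i$, lifted leaves of $X$ cross no active arc.

Generate an equivalence relation on the leaves of $\Lambda$ by declaring two equivalent if their lifts share an active arc. The group $F$ permutes the classes transitively. Let $Y_i\subseteq\widetilde\Gamma_i$ be the subtree formed by the lifted leaves in the class of $\ell_*$, and let $H_i$ be the stabilizer of this class. For large $i$, leaves sharing an active arc lie in the same translate of $T_A$. Hence $H_i\le A$.

An active arc determines its class. So $Z_i=Y_i/H_i$ contains exactly one copy of each active arc of $\Gamma_i$. The rest of $Z_i$ lies within distance $K$ of the ends of these arcs, so it has bounded volume. If $\lambda_i$ is the greatest length of an active arc, then
$$|Z_i|\le(3n-3)\lambda_i+O(1),\qquad\lambda_i\to\infty. \tag{1}$$
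In particular, $H_i$ is finitely generated and $\ell_*\subseteq T_{H_i}$.

**Step 2: the family $\mathcal E$, and (a).** Let $S_i$ be the $F$-tree obtained from $\widetilde\Gamma_i$ by collapsing all inactive arcs. Let $\overline Y_i$ be the image of $Y_i$. Its vertices correspond to the components $N$ of $Y_i$ minus the interiors of the active arcs. Let $E_N$ be the stabilizer of $N$ in $H_i$.

Consider the labelled graphs $N/E_N$, together with the attached ends of active arcs and the gap paths joining those ends. These data have bounded size. Passing to a subsequence, we may assume that they do not depend on $i$.

They determine the groups $E_N$ up to conjugacy in $F$, and hence in $A$ by malnormality. Let $\mathcal E$ be a set of representatives. The family $\mathcal E$ is elliptic in $S_i$. The group $A$ is not, since $H_i$ acts cocompactly on the unbounded tree $\overline Y_i$.

Form a graph $\Omega_N$ whose vertices are the active arcs of $Y_i$ adjacent to $N$. Join two of them when a lifted leaf crosses them consecutively. This graph is connected. Otherwise, colour each active arc of $Y_i$ by the component of $\Omega_N$ through which it is reached from $N$. Each leaf would have a single colour, contradicting the definition of a class.

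The action of $E_N$ on $\Omega_N$ is determined by our fixed data. So for each element $g$ of a group in $\mathcal E$ there is an $m$, independent of $i$, with the following property: the corresponding conjugate of $g$ carries some edge of $\Omega_N$ to an edge reached from it in at most $m$ steps through adjacent edges. Choose a leaf realizing each edge of this chain, taking the last leaf to be the translate of the first. Consecutive leaves share an active arc, and the lengths of these arcs tend to infinity. So $g$ is singular, and (a) holds.

**Step 3: proof of (b).** Fix $i$ and drop it from the notation. The translates of $\overline Y$ cover $S$ and share no edges. Let $P$ be their incidence tree. Its vertex groups are the conjugates of $H$ and the vertex groups $F_v$ of $S$. Its edge groups are the conjugates of the $E_N$.

Refine $P$ by replacing each vertex $v\in S$, equivariantly, by a Grushko tree $U_v$ for $F_v$ relative to the incident edge groups. Thus $U_v$ has trivial edge stabilizers, and each of its vertex groups $D$ has the following property:

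> $(\dagger)$ $D$ fixes a point in any $D$-tree with trivial edge stabilizers in which the incident edge groups contained in $D$ are elliptic.

The incident edge groups are conjugate into $A$. If $A\ne F$, apply $(\dagger)$ to a free splitting whose nontrivial vertex groups are the conjugates of $A$. This shows that each $D$ is conjugate into $A$.

Delete the edges with trivial stabilizer from the refined tree, and let $P_0$ be the component containing the vertex $\overline Y$. Its stabilizer $A'$ is a free factor containing $H$. Since $\ell_*\subseteq T_H$, we get $A\le A'$.

Adjacent vertex groups of $P_0$ intersect nontrivially, so by malnormality they all lie in $A$. For $g\in A'$ this gives $gHg^{-1}\le A$, and so $g\in A$. Hence $A'=A$.

The translates of $\overline Y$ that are vertices of $P_0$ are therefore exactly its $A$-translates. As $P_0$ is connected, their union $Y_A=A\overline Y$ is a subtree of $S$. Its translates by distinct cosets of $A$ share no edges. Let $P'$ be their incidence tree. The vertex $Y_A$ has stabilizer $A$, and its incident edge groups are the groups $A\cap F_v$ with $v\in Y_A$.

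Let $W$ be a free splitting of $A$ in which $z$ and $\mathcal E$ are elliptic. We check that each $A\cap F_v$ is elliptic in $W$. This group preserves both $P_0$ and $U_v$, and these subtrees share no edge. There are two cases.

- If the subtrees are disjoint, the group fixes the bridge between them. The bridge contains an edge with trivial stabilizer, so the group is trivial.
- Otherwise the group lies in the stabilizer $D$ of their common vertex. The nontrivial incident edge groups in $D$ stabilize edges of $P_0$, so they are $A$-conjugates of groups in $\mathcal E$. By $(\dagger)$, $D$ is elliptic in $W$.

We may therefore refine $P'$ at $Y_A$ using $W$, and then collapse the old edges. The result is a free splitting of $F$ in which $z$ and all the $F_v$ are elliptic. Lifted leaves of $X$ avoid the active arcs, so $X\subseteq\bigcup_v\Lambda(F_v)$. Lemma 6.1(3) gives (b).

**Step 4: singular elements have bounded length.** Collapse all of $\widetilde\Gamma_i$ except the orbit of one active arc of length $\lambda_i$, and give the remaining arcs length $1$. The group $A$ has no fixed point in this $F$-tree, for the same reason as in $S_i$. Let $W_i$ be its minimal $A$-subtree.

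Let $1\ne g\in A$ be singular, with constant $m$. Given $i$, choose a chain of leaves for $g$ with overlaps so long that consecutive lifts share an active arc. This is possible by Lemma 6.1(2). After conjugating $g$ in $F$, the lifted chain lies in $Y_i$, and $g\in H_i$.

The union of the lifted leaves is connected and contains a segment $[y,gy]$. So it contains a fundamental segment $I$ of the axis of $g$ in $Y_i$. Thus $I$ is covered by $m+1$ legal subsegments.

Choose $y'$ on this axis such that $f(y')$ lies on the axis of $g$ in $T$ and $I\subseteq[y',g^2y']$. Apply (F6) to $f:Y_i\to T_{H_i}$. It shows that each legal subsegment of $I$ has length at most $2\|g\|_T+2|Z_i|$. Translation lengths in $F$-trees are conjugacy invariant, so for the original $g$ we obtain
$$\|g\|_{W_i}\le\frac{(m+1)\bigl(2\|g\|_T+2|Z_i|\bigr)}{\lambda_i}. \tag{2}$$
By (1), this is bounded independently of $i$.

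**Step 5: the $W_i$ diverge, and (c).** Suppose that the displacements $\delta_i$ of (F7) are bounded along a subsequence. Then there are uniformly Lipschitz equivariant maps $\phi_i:T_A\to W_i$. By (F6), they have a common cancellation constant $B\ge1$.

Take an ultralimit without rescaling. This gives a simplicial $A$-tree $W_\infty$ and an equivariant map $\phi_\infty:T_A\to W_\infty$. Edge stabilizers in $W_\infty$ are trivial. There is no global fixed point, because $A$ is finitely generated.

The set $\phi_\infty(\ell_*)$ is unbounded. To see this, write the minimal subtree of $W_\infty$ as a collapse of a free cocompact $A$-tree. If the image were bounded, the line corresponding to $\ell_*$ in that tree would cross only finitely many uncollapsed edges. A ray of $\ell_*$ would then lie in $T_D$ for a proper free factor $D$ of $A$. Minimality would give $\Lambda\subseteq\Lambda(D)$, contradicting the definition of $A$.

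So we may choose a segment $\sigma\subset\ell_*$ whose endpoints have $\phi_i$-images more than $5B$ apart, for infinitely many $i$. Take $\sigma$ long enough to lie in only one translate of $T_A$. By minimality, pairwise disjoint translates of $\sigma$ occur along $\ell_*$ with bounded gaps. By the choice of $\sigma$, they are $A$-translates.

For points $p,q,r$ in this order on $\ell_*$, bounded cancellation gives
$$d(\phi_ip,\phi_ir)\ge d(\phi_ip,\phi_iq)+d(\phi_iq,\phi_ir)-2B .$$
Each translate of $\sigma$, together with the interval before it, therefore increases the distance from the image of a starting point by at least $B$. So $\phi_i(\ell_*)$ moves away at a positive linear rate, bounded below independently of these $i$.

On the other hand, $\phi_i\circ f$ and the collapse map are both $H_i$-equivariant on the cocompact tree $Y_i$. So for each $i$ they are at bounded distance from one another. Along the lift of $\ell_*$, the collapse map has linear rate at most $1/\lambda_i$. This tends to zero, a contradiction.

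Thus $\delta_i\to\infty$, and (F7) provides a limit $\mathbb R$-tree. By (2), singular elements of $A$ are elliptic in it. This proves (c). ∎

The last ingredient is a relative form of the Shenitzer–Swarup unfolding lemma (compare [To]). We include a proof.

**Lemma 7.2.** *Let $W$ be a nontrivial one-edge splitting of $A$ over $\langle z\rangle\ne1$. Suppose a family $\mathcal E$ of subgroups is elliptic both in $W$ and in a free splitting $S$ of $A$. Then $z$ and $\mathcal E$ are elliptic in a common free splitting of $A$.*

*Proof.* We may assume that $z$ is hyperbolic in $S$. For an edge $\epsilon$ of $W$, let $\alpha_\epsilon\subset S$ be the axis of its stabilizer $A_\epsilon$. Fix an edge $e$ on one of these axes.

The pairs $(\epsilon,e')$, with $e'$ an edge of $\alpha_\epsilon$, form finitely many $A$-orbits. Since $e$ has trivial stabilizer, only finitely many $\epsilon$ satisfy $e\subset\alpha_\epsilon$. So some vertex $v$ of $W$ is incident to exactly one such edge $\epsilon$.

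Collapse all edges of $S$ outside $A_ve$, obtaining an $A_v$-tree $S'$. The images of the $\alpha_{h\epsilon}$, for $h\in A_v$, are lines that cover $S'$. Lines belonging to distinct edges $h\epsilon$ share no edge. The stabilizer of each line is the corresponding $A_{h\epsilon}$, which acts freely on it. The axes of all other edges at $v$ collapse to points.

The incidence tree $U$ of these lines therefore has trivial edge stabilizers. All edge groups at $v$ are elliptic in $U$. So is every subgroup of $A_v$ that is elliptic in $S$.

If $A_v$ fixed a point of $U$, then $A_v=A_\epsilon$. All edges at $v$ would then have the same axis, so $v$ would have valence one. This contradicts minimality of $W$. Refining $W$ at $v$ by $U$ and collapsing the old edges now gives the required free splitting. ∎

**Proof of Proposition 6.2.** Apply Lemma 7.1 to each $X_k$. If $\Lambda(A)\cup X_k$ is thin, then every nontrivial $z\in A$ works for that $k$. Discard these indices. If none remain, we are done.

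Otherwise we have families $\mathcal E_k$ and an $\mathbb R$-tree as in (c). Every group in every $\mathcal E_k$ is finitely generated and consists of singular elements. By Serre's lemma, it is elliptic in this one tree. By (F7), $A$ has a nontrivial one-edge splitting $W$, over a trivial or cyclic group, in which all the $\mathcal E_k$ are elliptic.

If the edge group is trivial, let $z$ be a nontrivial element of a vertex group. Such an element exists because $A$ is nonabelian. If the edge group is nontrivial, let $z$ generate it, and apply Lemma 7.2 to each $\mathcal E_k$, using (a).

In both cases, for each $k$, the element $z$ and the family $\mathcal E_k$ are elliptic in a common free splitting of $A$. By (b), each $\Lambda(z)\cup X_k$ is thin. ∎
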